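# Point scatterers on flat three-tori: the optimal scale of equidistribution and the role of rationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the new eigenfunctions of a point scatterer on a flat three-dimensional torus. On every rational torus, all of them equidistribute in balls of radius $\lambda^{-1/4+\varepsilon}$, and the exponent $1/4$ is optimal. On every flat torus, with no Diophantine condition, the same holds along a subsequence of density one. The exceptional set cannot be removed on any irrational rectangular torus, nor on almost any flat torus. In particular, on a rectangular torus the full sequence equidistributes if and only if the torus is rational.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R^3/\Gamma$ be a flat torus with Haar probability measure $m$, and let $\mathcal L=\{\xi:\langle \xi,\Gamma\rangle\subset2\pi\mathbb Z\}$. The elements of $\mathcal N=\{|\xi|^2:\xi\in\mathcal L\}$ are called *levels*, and $r(n)=\#\{\xi\in\mathcal L:|\xi|^2=n\}$.

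Place a point scatterer at the origin. We use the standard description of this self-adjoint operator [RU, Y13]. Fix a coupling parameter $\tau\in\mathbb R$ (in [Y13], $\tau=c_0\tan(\phi/2)$) and put
$$F(z)=\sum_{\xi\in\mathcal L}\Big(\frac1{|\xi|^2-z}-\frac{|\xi|^2}{|\xi|^4+1}\Big),\qquad G_z(x)=\sum_{\xi\in\mathcal L}\frac{e^{i\langle\xi,x\rangle}}{|\xi|^2-z}.$$
The set of *new eigenvalues* is $\Lambda=\{\lambda:F(\lambda)=\tau\}$. It has one element below $0$ and exactly one between any two consecutive levels. The *new eigenfunctions* are $g_\lambda=G_\lambda/\|G_\lambda\|_{L^2(m)}$. They form an orthonormal basis of the orthogonal complement of the Laplace eigenfunctions vanishing at $0$.

Let $d\mu_\lambda=|g_\lambda|^2dm$ and
$$D_\lambda(\rho)=\sup_B\Big|\frac{\mu_\lambda(B)}{m(B)}-1\Big|,$$
where $B$ runs over all embedded balls of radius at least $\rho$. We say that $\Lambda'\subset\Lambda$ *equidistributes with exponent $\theta$* if $D_\lambda(\lambda^{-\theta+\varepsilon})\to0$ along $\Lambda'$ for every $\varepsilon\in(0,\theta)$. This implies that $\mu_\lambda\to m$ weakly along $\Lambda'$.

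The torus is *rational* if $|\xi|^2$ is proportional to an integral quadratic form on $\mathcal L$, and *irrational* otherwise. "Almost every torus" refers to Lebesgue measure on Gram matrices.

### Previous results

Yesha [Y13] proved that $\mu_\lambda\to m$ along all of $\Lambda$ for the standard torus $\mathcal L=\mathbb Z^3$. He also proved convergence along a subsequence of density one for rectangular tori whose three coefficients are linearly independent over $\mathbb Q$ and satisfy a Diophantine condition.

The strongest refinement I know of is [Y20]. For the standard torus, it shows that $\Lambda$ equidistributes with exponent $1/12$, and that a subset of density one does so with exponent $1/6$. That paper asks whether equidistribution holds down to the Planck scale (exponent $1/2$) or only in a more restricted range.

In other directions, the standard torus has phase-space equidistribution along a subsequence of density one [Y15], and rare scars in momentum [KR]. Scars in position were found in [KR] for the square torus in dimension two. Verdasco [V] proves flow invariance of semiclassical measures for point scatterers on a large class of manifolds.

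### New results

**Theorem 1.** Let $\mathbb T$ be any rational torus.

(a) The whole of $\Lambda$ equidistributes with exponent $1/4$. Moreover, $\mu_\lambda(a)=m(a)+O_{a,\varepsilon}(\lambda^{-1/4+\varepsilon})$ for $a\in C^\infty(\mathbb T)$.

(b) The exponent of the scale is optimal. There is $c>0$ such that, for infinitely many $\lambda\in\Lambda$, the ball $B=B(0,c\lambda^{-1/4})$ satisfies $\mu_\lambda(B)\ge2m(B)$.

This answers the question of [Y20] for the full sequence.

**Theorem 2.**

(a) On every flat torus, a subset of $\Lambda$ of density one equidistributes with exponent $1/4$.

(b) On every irrational torus, $\#\{\lambda\in\Lambda:\lambda\le X\}\gg_\varepsilon X^{3/2-\varepsilon}$, whereas
$$\sum_{\lambda\in\Lambda,\ \lambda\le X}|\mu_\lambda(a)-m(a)|\ll_a X\qquad(a\in C^\infty(\mathbb T)).$$

(c) On almost every torus, for every $\tau$, a subset of $\Lambda$ of density one equidistributes with the Planck exponent $1/2$.

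Call $v\in\mathcal L\setminus\{0\}$ an *axis* if $\mathcal L\cap v^\perp$ has rank two. Every rectangular torus has an axis. So does every lattice with a symmetry other than $\pm I$: such a lattice is preserved by a rotation $\sigma\neq I$, and $\ker(\sigma-I)$ is a rational line orthogonal to $(\sigma-I)\mathcal L$.

**Theorem 3.**

(a) Let $\mathbb T$ be irrational and have an axis. There are $v\in\mathcal L\setminus\{0\}$ and $c>0$ such that, for large $X$,
$$\#\Big\{\lambda\in\Lambda:\ \lambda\le X,\ \int\cos(2\langle v,x\rangle)\,d\mu_\lambda\ge c\Big\}\gg \frac X{\log^2X}.$$
If $r(n)$ is bounded, as it is for the irrational tori of [Y13], the count is $\gg X$. So the bound $O(X)$ in Theorem 2(b) is sharp.

(b) For almost every torus, every $\tau$ and every $v\in\mathcal L\setminus\{0\}$, the measure $2\sin^2\langle v,x\rangle\,dm$ is a weak limit of a subsequence of $(\mu_\lambda)$.

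**Corollary.** If $\mathbb T$ has an axis, in particular if it is rectangular, then $\mu_\lambda\to m$ along all of $\Lambda$ if and only if $\mathbb T$ is rational.

I do not know whether this equivalence holds for the null set of irrational tori not covered by Theorem 3.

## 2. Preliminaries

Implied constants may depend on $\mathbb T$, $\tau$ and $\varepsilon$, and $\varepsilon$ may change from line to line. We write $d(n)$ for the number of divisors of $n$. Put
$$S(z)=\|G_z\|^2=F'(z),\qquad c_\lambda=S(\lambda)^{-1/2},\qquad u_\lambda(\xi)=\frac{c_\lambda}{|\xi|^2-\lambda}.$$
The $u_\lambda(\xi)$ are the Fourier coefficients of $g_\lambda$, so
$$\hat\mu_\lambda(\zeta)=\sum_{\xi}u_\lambda(\xi)u_\lambda(\xi+\zeta).$$
Define
$$E_\lambda(T)=\sum_{0<|\zeta|\le T}|\hat\mu_\lambda(\zeta)|,\qquad L_\zeta(\xi)=|\xi+\zeta|^2-|\xi|^2=\langle2\xi+\zeta,\zeta\rangle .$$
Partial fractions give two identities:
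$$u_\lambda(\xi)u_\lambda(\xi+\zeta)=c_\lambda\,\frac{u_\lambda(\xi)-u_\lambda(\xi+\zeta)}{L_\zeta(\xi)}\qquad\text{if }L_\zeta(\xi)\ne0,\tag{1}$$
$$\langle G_z,G_{z'}\rangle=\frac{F(z)-F(z')}{z-z'}\qquad\text{for distinct }z,z'\in\mathbb R\setminus\mathcal N.\tag{2}$$

As in [LR], we pass from Fourier coefficients to balls using band-limited majorants and minorants.

**Lemma 4.** If $T\rho\ge1$, then $D_\lambda(\rho)\ll E_\lambda(T)+(T\rho)^{-1}$.

*Proof.* Let $k\ge0$ be a Schwartz function on $\mathbb R^3$ with $\int k=1$ and $\hat k$ supported in the unit ball. The function $W=k*(1+|\cdot|)^{-4}$ is integrable, satisfies $W(x)\gg(1+|x|)^{-4}$, and has Fourier transform supported in the unit ball. Write $k_T=T^3k(T\cdot)$ and $W_T=T^3W(T\cdot)$.

Let $B$ have radius $s\ge\rho$, and let $A$ be the $1/T$-neighbourhood of $\partial B$. Then $\operatorname{vol}A\ll s^2/T$, and
$$|1_B-k_T*1_B|(x)\ll(1+T\operatorname{dist}(x,\partial B))^{-4}\ll (W_T*1_A)(x).$$
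For a large constant $C$, the functions $k_T*1_B\pm C\,W_T*1_A$ therefore majorize and minorize $1_B$. Their periodizations are trigonometric polynomials with frequencies $|\zeta|\le T$. The constant terms are $m(B)(1+O(1/(Ts)))$, and all coefficients are $O(m(B))$. Integrate against $\mu_\lambda$. ∎

## 3. Rational tori

Rescaling the torus changes $F$ only by a dilation and by multiplicative and additive constants. After changing $\tau$, we may therefore assume $\langle\mathcal L,\mathcal L\rangle\subset\mathbb Z$.

### Arithmetic input

We use the standard bound $r(n)\ll n^{1/2+\varepsilon}$ and three known results.

**(A)** (Duke and Schulze-Pillot [DS]; see also [B].) If $n$ is sufficiently large and is primitively represented by a lattice in the spinor genus of $\mathcal L$, then $r(n)\gg n^{1/2-\varepsilon}$. The constant is ineffective. In particular, this bound holds whenever $n=|\xi|^2$ for a primitive $\xi\in\mathcal L$.

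**(B)** (Kneser; see [DS].) Outside finitely many square classes $t\mathbb Z^2$, a positive integer that is primitively represented by $\mathcal L\otimes\mathbb Z_p$ for every $p$ is primitively represented by the spinor genus of $\mathcal L$.

**(C)** ([ELMV, Proposition 3.4], going back to Venkov and Pall.) The number of linearly independent pairs $\xi,\zeta\in\mathcal L$ with $|\xi|^2=a$, $2\langle\xi,\zeta\rangle=b$ and $|\zeta|^2=t$ is $\ll f\max(a,|b|,t)^\varepsilon$. Here $f^2$ is the largest square dividing $\gcd(a,b,t)$.

We first deduce that
$$S(\lambda)\gg\lambda^{1/2-\varepsilon}.\tag{3}$$
Let $D$ be the Gram determinant of $\mathcal L$, let $n_0$ be the squared length of a primitive vector, and let $n\equiv n_0\pmod{8Dn_0}$. For $p\mid2D$, the ratio $n/n_0$ is the square of a $p$-adic unit. For $p\nmid 2D$, the lattice $\mathcal L\otimes\mathbb Z_p$ splits off a hyperbolic plane. So $n$ is primitively represented over every $\mathbb Z_p$.

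For large $\lambda$, a window of bounded length near $\lambda$ contains at most one element of each exceptional square class. Hence (A) and (B) give some $n=\lambda+O(1)$ with $r(n)\gg\lambda^{1/2-\varepsilon}$. This proves (3).

### Close pairs

The next lemma bounds the number of close pairs in terms of $r(n)$ itself. This matters because $r(n)$ can be abnormally small and $\lambda$ can be very close to $n$.

**Lemma 5.** Let $\lambda$ be large, $1\le T\le\lambda^{1/4}$ and $n\in\mathcal N\cap[\lambda/2,2\lambda]$. Put
$$P(n,h)=\#\{(\xi,\zeta)\in\mathcal L^2:\ |\xi|^2=n,\ 0<|\zeta|\le T,\ L_\zeta(\xi)=h\}.$$
Then
$$P(n,0)\ll T^2\lambda^{-1/2+\varepsilon}r(n),\qquad \sum_{h\ne0}\frac{P(n,h)}{|h|}\ll T^2\lambda^{-1/2+\varepsilon}r(n)+\lambda^\varepsilon.$$

*Proof.* Only integers $|h|\ll\lambda$ occur. For each $\zeta$, at most two of the $\xi$ are parallel to $\zeta$, and these have $|h|\gg\lambda^{1/2}|\zeta|$. Parallel pairs thus contribute nothing to $P(n,0)$, and $O(T^2\lambda^{-1/2})=O(1)$ to the second sum.

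For the other pairs write $\xi=q\xi_0$, with $q\geq 1$ and $\xi_0$ primitive. Since $q^2\mid n$, there are $O(\lambda^\varepsilon)$ possible values of $q$, and we may fix one. If this value occurs, (A) gives $r(n)\ge r(n/q^2)\gg n^{1/2-\varepsilon}/q$. That is,
$$1/q\ll\lambda^{-1/2+\varepsilon}r(n).\tag{4}$$

Put $b=2\langle\xi_0,\zeta\rangle$ and $t=|\zeta|^2$, so that $h=qb+t$. Given $h$ and $b$, the value of $t$ is determined. By (C), the number of pairs is then
$$\ll\lambda^\varepsilon\gcd(n/q^2,b,t)\le\lambda^\varepsilon\gcd(n,h,b).$$
Since $0<t\le T^2$, the integer $b$ lies in $[(h-T^2)/q,\ h/q)$. Therefore
$$\sum_b\gcd(n,h,b)\le\sum_{f\mid\gcd(n,h)}f\Big(\frac{T^2}{qf}+1\Big)\le d(n)\Big(\frac{T^2}q+\gcd(n,h)\Big).$$
When $h=0$, the interval is $[-T^2/q,0)$ and contains at most $T^2/(qf)$ multiples of $f$. The term $\gcd(n,h)$ can then be omitted.

Both bounds now follow from (4) and $\sum_{0<|h|\ll\lambda}\gcd(n,h)/|h|\ll d(n)\log\lambda$. ∎

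### Proof of Theorem 1(a)

We claim that, for $1\le T\le\lambda^{1/4}$,
$$E_\lambda(T)\ll\lambda^\varepsilon\big(T^2\lambda^{-1/2}+\lambda^{-1/4}\big).\tag{5}$$
Write $S=S(\lambda)$ and $I=\mathcal N\cap[\lambda/2,2\lambda]$. If one of $|\xi|^2$ and $|\xi+\zeta|^2$ lies outside $I$, then both differ from $\lambda$ by $\gg\lambda+|\xi|^2$. Such pairs contribute $O(T^3\lambda^{-1/2})=O(T^2)$ to $S\,E_\lambda(T)$.

For the remaining pairs, use (1) and the symmetry $(\xi,\zeta)\mapsto(\xi+\zeta,-\zeta)$. This gives
$$S\,E_\lambda(T)\ll T^2+\sum_{n\in I}\frac{P(n,0)}{(n-\lambda)^2}+\sum_{n\in I}\frac1{|n-\lambda|}\sum_{h\ne0}\frac{P(n,h)}{|h|}.$$
We have $\sum_n r(n)/(n-\lambda)^2=S$. Separating the at most two levels with $|n-\lambda|<1$, we also have
$$\sum_{n\in I}\frac{r(n)}{|n-\lambda|}\ll S+\lambda^{1/2+\varepsilon},\qquad \sum_{n\in I}\frac1{|n-\lambda|}\ll S^{1/2}+\log\lambda.$$
Lemma 5 now yields
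$$S\,E_\lambda(T)\ll\lambda^\varepsilon\big(T^2+T^2\lambda^{-1/2}S+S^{1/2}\big),$$
and (5) follows from (3).

For $0<\eta<1/4$, apply Lemma 4 with $\rho=\lambda^{-1/4+\eta}$ and $T=\lambda^{1/4-\eta/2}$. By (5), $D_\lambda(\rho)\to0$.

Also by (5), $|\hat\mu_\lambda(\zeta)|\ll|\zeta|^2\lambda^{-1/4+\varepsilon}$ for $0<|\zeta|\le\lambda^{1/4}$. This bound is trivial for larger $\zeta$. Summing against the Fourier coefficients of $a$ gives the stated rate. ∎

### Proof of Theorem 1(b)

We first show that
$$\liminf_{\lambda\in\Lambda,\ \lambda\to\infty}\lambda^{-1/2}S(\lambda)<\infty.\tag{6}$$
As $y\to+\infty$ we have $S(-y)\asymp y^{-1/2}$, and hence $|F(-y)|\ll y^{1/2}$. The function $G_{-y}$ is orthogonal to all Laplace eigenfunctions vanishing at $0$. Parseval's identity and (2) therefore give
$$S(-y)=(\tau-F(-y))^2\sum_{\lambda\in\Lambda}\frac{c_\lambda^2}{(\lambda+y)^2}.$$
So the last sum is $\gg y^{-3/2}$. By interlacing, each unit interval contains $O(1)$ elements of $\Lambda$. If (6) failed, we would have $c_\lambda^2=o(\lambda^{-1/2})$, and the sum would be $o(y^{-3/2})$. This proves (6).

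Let $k=\sqrt\lambda$ and $a_0=\operatorname{vol}(\mathbb T)/4\pi$. On an embedded ball about $0$, the function $G_\lambda(x)-a_0\cos(k|x|)/|x|$ is a smooth solution of $(\Delta+\lambda)u=0$. The mean of $G_\lambda$ over the sphere $|x|=t$ is therefore $(a_0\cos kt+b_\lambda\sin kt)/t$ for some real $b_\lambda$. If $ks\ge\pi$, Cauchy–Schwarz gives
$$\int_{B(0,s)}G_\lambda^2\,dx\ge4\pi\int_0^s(a_0\cos kt+b_\lambda\sin kt)^2dt\ge\pi a_0^2s.$$
Thus
$$\frac{\mu_\lambda(B(0,s))}{m(B(0,s))}\gg \frac1{s^2S(\lambda)}.$$
Take $\lambda$ in a subsequence given by (6), and $s=c\lambda^{-1/4}$ with $c$ small. ∎

## 4. Arbitrary tori

### Multiplicities

**Lemma 6.** If $\mathbb T$ is irrational, then $r(n)\ll n^\varepsilon$ for $n\geq1$. Hence $\#\{\lambda\in\Lambda:\lambda\le X\}\gg X^{3/2-\varepsilon}$.

*Proof.* Write $|\xi|^2=\sum\alpha_iQ_i(\xi)$, where the $Q_i$ are rational forms on $\mathcal L$ and the $\alpha_i$ are linearly independent over $\mathbb Q$. Each $Q_i$ is constant on $\{\xi\in\mathcal L:|\xi|^2=n\}$. The rational span of the $Q_i$ has dimension at least two, and its real closure contains a positive definite form. So it contains a positive definite form $P_1$ and a form $P_2$ not proportional to $P_1$.

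The three eigenvalues of $P_2$ relative to $P_1$ are real, algebraic and not all equal. Replacing $P_2$ by $-P_2$ if necessary, we may assume that the least one, $\theta$, is simple. Then $P_2-\theta P_1$ is positive semidefinite of rank two. A positive integer multiple of it equals $\ell\bar\ell$, where $\ell$ and $\bar \ell$ are complex conjugate linear forms with coefficients in the ring of integers of a fixed number field. The fibres of $\ell:\mathbb R^3\to\mathbb C$ are lines.

For $|\xi|^2=n$, the algebraic integer $\gamma=\ell(\xi)\bar\ell(\xi)$ depends only on $n$, and all conjugates of both factors are $O(\sqrt n)$. If $\gamma=0$, then $\ell(\xi)=0$. Otherwise the ideal $(\gamma)$ has $O(n^\varepsilon)$ divisors. By Dirichlet's unit theorem, each divisor has $O(n^\varepsilon)$ generators whose conjugates are all $O(\sqrt n)$.

So $\ell(\xi)$ takes $O(n^\varepsilon)$ values. Each fibre meets the sphere in at most two points, which proves the first claim. The second follows by interlacing. ∎

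### Averaging over the new eigenvalues

Averaging matrix elements by Bessel's inequality is familiar for the unperturbed Laplacian [MR, LR]. Here we combine it with interlacing. Let $X$ be large and $R=\sqrt X$. For $X^{-1}\le\kappa\le1$, set
$$\Lambda(X,\kappa)=\{\lambda\in\Lambda\cap(X/2,X]:\ c_\lambda\le\kappa\}.$$

The classical estimate $\#\{\xi:|\xi|^2\le X\}=C_{\mathcal L}X^{3/2}+O(X^{3/4})$ (see [H]) shows that $\gg\lambda^{3/4}$ vectors satisfy $||\xi|^2-\lambda|\le C\lambda^{1/4}$, for a large constant $C$. Hence $S(\lambda)\gg\lambda^{1/4}$, and
$$\Lambda\cap(X/2,X]=\Lambda(X,\kappa_0)\qquad\text{for some }\kappa_0\asymp X^{-1/8}.\tag{7}$$

**Lemma 7.** Let $0<|\zeta|\le R$. For $|\xi|\le3R$,
$$\sum_{\lambda\in\Lambda(X,\kappa)}|u_\lambda(\xi)u_\lambda(\xi+\zeta)|\ll\min\Big(1,\frac{\kappa\log X}{|L_\zeta(\xi)|}\Big).$$
The sum of the left side over all $|\xi|>3R$ is $O(\kappa R)$.

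*Proof.* Bessel's inequality gives $\sum_\lambda u_\lambda(\xi)^2\le1$ for every $\xi$. The bound $1$ follows by Cauchy–Schwarz.

Next, $c_\lambda\le\operatorname{dist}(\lambda,\mathcal N)$. Fix $n\in\mathcal N$, and join each $\lambda$ to the adjacent level in the direction of $n$. By interlacing, these open intervals are disjoint. Hence
$$\sum_{|\lambda-n|\le H}c_\lambda\le2H\qquad(H>0).\tag{8}$$
Let $n=|\xi|^2\le16X$, and consider
$$\sum_{\lambda\in\Lambda(X,\kappa)}c_\lambda|u_\lambda(\xi)|=\sum_{\lambda\in\Lambda(X,\kappa)}\frac{c_\lambda^2}{|n-\lambda|}.$$
The terms with $|n-\lambda|\le\kappa$ contribute at most $\kappa\sum_\lambda u_\lambda(\xi)^2\le\kappa$. By (8), each range $H/2<|n-\lambda|\le H$ contributes at most $4\kappa$. So the sum is $O(\kappa\log X)$. The same holds for $\xi+\zeta$, and (1) gives the second bound in the minimum.

For $|\xi|>3R$ we have $|u_\lambda(\xi)u_\lambda(\xi+\zeta)|\ll c_\lambda^2|\xi|^{-4}$. By (8) with $n=0$, $\sum_{\Lambda(X,\kappa)} c_\lambda^2\ll\kappa X$. The total is $O(\kappa X/R)=O(\kappa R)$. ∎

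Putting $w=2\xi+\zeta$, we obtain, for $0<|\zeta|\le R$,
$$\sum_{\lambda\in\Lambda(X,\kappa)}|\hat\mu_\lambda(\zeta)|\ll\kappa R+\sum_{w\in\mathcal L,\ |w|\le7R}\min\Big(1,\frac{\kappa\log X}{|\langle w,\zeta\rangle|}\Big).\tag{9}$$

**Lemma 8.** For $\zeta\in\mathcal L\setminus\{0\}$ and $H\ge1$, let
$$N_\zeta(H)=\#\{w\in\mathcal L:|w|\le7R,\ |\langle w,\zeta\rangle|\le H\}.$$
Then $N_\zeta(H)\ll HR^2$. Moreover, there is $c>0$ such that
$$\sum_{0<|\zeta|\le T}N_\zeta(H)\ll HR^2T^2\qquad\text{for }1\le T\le cR^{1/2}.$$

*Proof.* The points counted lie in a slab of radius $7R$ and thickness $O(H)$. This gives the first bound.

For the second, take a Schwartz function $k\ge0$ with $k\ge1$ on $B(0,7)$ and $\hat k$ supported in the unit ball. The Fejér kernel $H\int_{|t|\le1/H}(1-H|t|)e^{its}dt$ is nonnegative, and is $\gg1$ for $|s|\le H$. By Poisson summation,
$$N_\zeta(H)\ll H\int_{-1}^1\Big|\sum_{w\in\mathcal L} k(w/R)e^{it\langle w,\zeta\rangle}\Big|dt\ll HR^3\int_{-1}^1\#\{\gamma\in\Gamma:|\gamma-t\zeta|\le1/R\}\,dt.$$
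Hence $N_\zeta(H)\ll HR^2\nu(\zeta)/|\zeta|$, where $\nu(\zeta)$ counts the $\gamma\in\Gamma$ within $1/R$ of the segment $[-\zeta,\zeta]$. By dyadic summation, it suffices to prove $\sum_{0<|\zeta|\le T}\nu(\zeta)\ll T^3$ throughout the stated range.

The point $\gamma=0$ contributes $O(T^3)$. If $\gamma\ne0$ is counted by $\nu(\zeta)$, then $|\gamma|\le2T$, and the lines $\mathbb R\gamma$ and $\mathbb R\zeta$ make an angle $O(1/R)$. On the other hand, two distinct lines spanned by vectors of length at most $2T$ in a fixed lattice make an angle $\gg T^{-2}$. For small $c$, each line $\mathbb R\zeta$ is therefore paired with at most one line $\mathbb R\gamma$, and conversely.

Let $\zeta_0$ and $\gamma_0$ be primitive generators of two paired lines. These lines account for
$$\ll\frac{T^2}{|\zeta_0||\gamma_0|}\le T^2\big(|\zeta_0|^{-2}+|\gamma_0|^{-2}\big)$$
pairs $(\zeta,\gamma)$. Each $\zeta_0$ and each $\gamma_0$ occurs at most once and has length at most $2T$. The total is thus $O(T^3)$. ∎

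### Proof of Theorem 2

By Theorem 1, we may assume that $\mathbb T$ is irrational. From (7) and (9), for $0<|\zeta|\le R$,
$$\sum_{X/2<\lambda\le X}|\hat\mu_\lambda(\zeta)|\ll R+N_\zeta(1)+X^{-1/8}\log X\sum_{1\le 2^j\ll X}2^{-j}N_\zeta(2^j).\tag{10}$$

**(b)** By Lemma 8, the right side of (10) is $O(X)$. For $|\zeta|>R$, the left side is trivially $O(R^3)=O(X|\zeta|)$. Sum against the Fourier coefficients of $a$, and then over dyadic ranges. The lower bound for the number of eigenvalues is Lemma 6.

**(a)** Fix a small $\eta>0$ and let $T=X^{1/4-\eta}$. By (10) and Lemma 8,
$$\sum_{X/2<\lambda\le X}E_\lambda(T)\ll RT^3+XT^2\ll X^{3/2-2\eta}.$$
So all but $O(X^{3/2-\eta})$ of these $\lambda$ satisfy $E_\lambda(T)\le X^{-\eta}$. For them, Lemma 4 gives $D_\lambda(\lambda^{-1/4+2\eta})\ll X^{-\eta}$.

Let $X$ run over powers of two. By Lemma 6, the exceptions have density zero in $\Lambda$. The usual diagonal argument over a sequence $\eta\to0$ produces a single set of density one.

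**(c)** Identify $\mathcal L$ with $\mathbb Z^3$, so that $\langle w,\zeta\rangle=w^tQ\zeta$. Let the Gram matrix $Q$ range over a closed ball $\Omega$ inside the positive definite cone. Countably many such balls cover the cone. Write $\|\cdot\|$ for the coordinate Euclidean norm on vectors and on matrices. Then $\|w\|\asymp|w|$ uniformly on $\Omega$.

Take $\kappa=X^{-1/2+\eta}$ and $T=X^{1/2-2\eta}$. By (8), only $O(X^{3/2-\eta})$ eigenvalues in $(X/2,X]$ lie outside $\Lambda(X,\kappa)$.

Sum (9) over $0<|\zeta|\le T$. The term $\kappa R$ and the term $w=0$ together give $O(X^{3/2-5\eta})$. For $w\neq0$, the linear functional $Q\mapsto w^tQ\zeta$ has norm $\asymp\|w\|\|\zeta\|$. So the integral over $\Omega$ of the remaining terms is
$$\ll\sum_{0<\|w\|\ll R}\ \sum_{0<\|\zeta\|\ll T}\frac{\kappa\log^2X}{\|w\|\|\zeta\|}\ll\kappa R^2T^2\log^2X=X^{3/2-3\eta}\log^2X.$$
These terms do not involve $\tau$. Apply Markov's inequality and the Borel–Cantelli lemma along $X=2^j$. For almost every $Q$ and every $\tau$, we get
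$$\sum_{\lambda\in\Lambda(X,\kappa)}E_\lambda(T)\ll X^{3/2-2\eta}.$$
Conclude as in (a), with radius $\lambda^{-1/2+3\eta}$. ∎

## 5. Failure of equidistribution

### Every level of small multiplicity carries mass

The next lemma is in the spirit of the "nearby zeros" lemma of [KR]. It needs no information about the positions or multiplicities of the other levels.

**Lemma 9.** Let $n\in\mathcal N$, and let $\lambda$ be an element of $\Lambda$ closest to $n$. If $|\xi|^2=n$, then
$$u_\lambda(\xi)^2\ge\frac1{8r(n)^2}.$$

*Proof.* Let $n-a$ and $n+b$ be the two new eigenvalues adjacent to $n$. We treat the case $0<b\le a$ and $\lambda=n+b$; the other case is its mirror image. Put $r=r(n)$. Every other level has the form $n+t$ with $t>b$ or $t<-a$. The orthogonality of $G_{n-a}$ and $G_{n+b}$ reads
$$\sum_{t\ne0}\frac{r(n+t)}{(t-b)(t+a)}=\frac r{ab},\tag{11}$$
and every term on the left is positive.

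If $t>b$, then (11) gives $(t-b)(t+a)\ge ab/r$. Either $t-b\ge b$ or $t+a\le3a$, so in both cases $t-b\ge b/(3r)$. Consequently
$$0<\frac{t+a}{t-b}=1+\frac{a+b}{t-b}\le\frac{7ra}b.$$
If $t<-a$, this ratio lies in $(0,1)$, so the same bound holds. Multiplying each term of (11) by the ratio, we get
$$S(\lambda)=\frac r{b^2}+\sum_{t\ne0}\frac{r(n+t)}{(t-b)^2}\le\frac r{b^2}+\frac{7ra}b\cdot\frac r{ab}\le\frac{8r^2}{b^2}.$$
Finally, $u_\lambda(\xi)^2=1/(b^2S(\lambda))$. ∎

**Lemma 10.** Let $\mathbb T$ be irrational and have an axis. There are an axis $v$ and a constant $M$ with the following property. For large $Y$, there are $\gg Y/\log^2Y$ levels $n\asymp Y$ with $r(n)\le M$ that have the form $n=|w|^2+|v|^2$, with $w\in\mathcal L\cap v^\perp$. If $r$ is bounded, there are $\gg Y$ such levels.

*Proof.* If $r(n)\le M$, then $n$ arises from at most $M$ vectors $w$, since $|w+v|^2=n$. So it suffices to count vectors $w$. The last assertion is then immediate.

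*Step 1: choice of the axis.* We find an axis $v$ and a $\mathbb Q$-linear map $\psi:\mathbb R\to\mathbb Q$ with $\psi(|v|^2)=0$, such that the binary form $f(y)=\psi(|y|^2)$ is nondegenerate on $\mathcal M=\mathcal L\cap v^\perp$.

Start with any axis $v$, and rescale so that $|v|=1$. As $\psi$ varies, the forms $f$ make up a rational vector space. It is nonzero because $\mathbb T$ is irrational. If it contains a nondegenerate form, we are done.

Otherwise it is spanned by the square of a single rational linear form $\ell$, since a sum of two independent squares is nondegenerate. Extend $\ell$ by $\ell(v)=0$. Then
$$|\xi|^2=Q_0(\xi)+\beta\,\ell(\xi)^2,$$
with $Q_0$ rational on $\mathcal L$ and $\beta$ irrational. Inner products between $\mathcal L\cap\ker\ell$ and $\mathcal L$ are rational. Hence some $v'\in\mathcal L\setminus\{0\}$ is orthogonal to $\ker\ell$, and $v'$ is an axis. Since $\ell(v')\ne0$, the number $|v'|^2$ is irrational. Choose $\psi$ with $\psi(1)=1$ and $\psi(|v'|^2)=0$. The resulting form on $\mathcal L\cap\ker\ell$ is positive definite, so $v'$ has the required property.

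*Step 2: choice of $w$.* Scale $\psi$ so that $f$ is integral, primitive and takes positive values. We claim that there are $\gg Y/\log^2Y$ vectors $w\in\mathcal M$ with
$$|w|^2\asymp f(w)\asymp Y,\qquad d(f(w))\ll1.$$
Suppose first that the discriminant of $f$ is not a square. By the prime number theorem for binary quadratic forms, $f$ represents $\gg Y/\log Y$ primes $p\in[Y,2Y]$. Each has a representation with $|w|^2\asymp p$, after applying an automorph if $f$ is indefinite.

If the discriminant is a square, then $f=\ell_1\ell_2$ with independent integral linear forms. In this case solve $\ell_i(w)=\det(\ell_1,\ell_2)\,p_i$ for primes $p_1,p_2\in[\sqrt Y,2\sqrt Y]$.

*Step 3: the multiplicity.* Fix $N\geq1$ with $N\mathcal L\subset\mathcal M\oplus\mathbb Zv$. Let $w$ be as in Step 2, suppose $|\xi|^2=|w|^2+|v|^2$, and write $N\xi=y+jv$ with $y\in\mathcal M$. Then $|y|^2\ll Y$, and applying $\psi$ gives $f(y)=N^2f(w)$.

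The solutions of this equation form $O(d(N^2f(w)))=O(1)$ orbits under the automorphs of $f$. Each orbit contains $O(1)$ points with $|y|^2\ll f(y)$. Finally, $y$ determines $j$ up to sign. So there are $O(1)$ possibilities for $\xi$. ∎

### Proof of Theorem 3(a)

Take $v$ and $M$ from Lemma 10, and put $\zeta=2v$. Then
$$\int\cos(2\langle v,x\rangle)\,d\mu_\lambda=\hat\mu_\lambda(\zeta)=\sum_{L_\zeta(\xi)=0}u_\lambda(\xi)^2+\mathcal R_\lambda,$$
where $\mathcal R_\lambda$ collects the terms with $L_\zeta(\xi)\ne0$.

Because $v$ is an axis, $\langle\mathcal L,v\rangle$ is discrete. So the nonzero values of $L_\zeta(\xi)=4\langle\xi+v,v\rangle$ are bounded away from zero. Lemma 7, (7) and the first bound of Lemma 8 give
$$\sum_{X/2<\lambda\le X}|\mathcal R_\lambda|\ll X^{7/8}\log^2X.\tag{12}$$

To each level $n=|w|^2+|v|^2$ from Lemma 10, attach a closest $\lambda\in\Lambda$. Then $\lambda\asymp Y$, and each $\lambda$ is attached to at most two levels. The vector $\xi=w-v$ has $|\xi|^2=n$ and $L_\zeta(\xi)=0$. By Lemma 9,
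$$\hat\mu_\lambda(\zeta)\ge\frac1{8M^2}-|\mathcal R_\lambda|.$$
By (12), the right side is at least $1/(16M^2)$ for all but $O(Y^{7/8}\log^2Y)$ of these eigenvalues. Taking $Y$ to be a small constant multiple of $X$ proves both lower bounds. ∎

The Corollary follows from Theorems 1(a) and 3(a).

### Proof of Theorem 3(b)

We trap a new eigenvalue between two very close levels, a mechanism used for localization in momentum in [KMW]. Here the two frequencies will differ by the fixed vector $2v$.

Use the coordinates and the ball $\Omega$ from the proof of Theorem 2(c). By countability, we may fix $v\in\mathbb Z^3\setminus\{0\}$. Constants may depend on $\Omega$ and $v$. For $w\in\mathbb Z^3\setminus\{0\}$, now write
$$R=\|w\|,\qquad n=n(w,Q)=|w|^2+|v|^2,\qquad \Omega_w=\{Q\in\Omega:|\langle w,v\rangle|\le CR^{-2}\}.$$
For almost every $Q$, we have $\langle w,v\rangle\ne0$ for all $w\ne0$. If $C$ is large enough, Dirichlet's theorem on linear forms puts each such $Q$ in infinitely many $\Omega_w$.

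*Step 1: a measure estimate.* Let $\xi'=\Pi\xi$, where $\Pi$ is the projection with kernel $\mathbb Rv$ that is orthogonal for $\|\cdot\|$. Suppose that $R$ is large and $\Omega_w\neq\emptyset$. Write $w=w'+tv$, with $|t|\ll R$. For $Q\in\Omega_w$ we get
$$R^2\ll\langle w,w'\rangle+t\langle w,v\rangle\ll R\|w'\|+1,$$
so $\|w'\|\gg R$.

Choose $C_1$ so that $\|\xi\|>C_1R$ implies $|\xi|^2\ge4n$ throughout $\Omega$. Let
$$\mathcal E_w=\{\xi\in\mathbb Z^3:\ \|\xi\|\le C_1R,\ \xi'\ne\pm w'\}.$$
The quantities $\langle w,v\rangle$ and $|\xi|^2-n$ are linear in $Q$. They are represented by the symmetric matrices
$$U=\tfrac12(wv^t+vw^t),\qquad V=\xi\xi^t-ww^t-vv^t.$$
We have $\|U\|\gg R$. The map $Z\mapsto\Pi Z\Pi$ is a contraction that kills $U$ and $vv^t$. Therefore
$$\operatorname{dist}(V,\mathbb RU)\ge\|\xi'(\xi')^t-w'(w')^t\|\gg\|\xi'-w'\|\,\|\xi'+w'\|.$$
For $h>0$, it follows that
$$\sum_{\xi\in\mathcal E_w}\operatorname{meas}\{Q\in\Omega_w:||\xi|^2-n|\le h\}\ll\sum_{\xi\in\mathcal E_w}\frac{R^{-3}h}{\|\xi'-w'\|\|\xi'+w'\|}\ll hR^{-2}.\tag{13}$$
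For the last inequality, note that $\xi'$ ranges over a fixed plane lattice, and each value has $O(R)$ preimages. One of the two factors in the denominator is $\gg R$, and the reciprocals of the other sum to $O(R)$ over the plane lattice.

*Step 2: isolating two levels.* By (13), the set of $Q\in\Omega_w$ for which some $\xi\in\mathcal E_w$ has $||\xi|^2-n|\le R^{-5/4}$ has measure $O(R^{-13/4})$. On the rest of $\Omega_w$, a dyadic decomposition and (13) show that $\sum_{\mathcal E_w}||\xi|^2-n|^{-1}$ has integral $O(R^{-2}\log R)$. So this sum is at most $R^{5/4}$ outside a subset of $\Omega_w$ of measure $O(R^{-13/4}\log R)$. These measures are summable over $w\in\mathbb Z^3$.

The remaining vectors with $\|\xi\|\le C_1R$ are $\xi=\pm(w+tv)$, with $tv\in\mathbb Z^3$ and $|t|\ll R$. On $\Omega_w$ they satisfy
$$|\xi|^2-n=(t^2-1)|v|^2+O(R^{-1}).$$
This has absolute value $\gg1+t^2$ unless $t=\pm1$.

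By the Borel–Cantelli lemma, for almost every $Q$ there are therefore infinitely many $w$ such that
$$0<|\langle w,v\rangle|\le CR^{-2},\qquad\sum_{\substack{\|\xi\|\le C_1R\\ \xi\ne\pm w\pm v}}\frac1{||\xi|^2-n|}\ll R^{5/4}.\tag{14}$$
This condition does not involve $\tau$.

*Step 3: the eigenfunction.* For large $w$ satisfying (14), the numbers $n_\pm=|w\pm v|^2=n\pm2\langle w,v\rangle$ are consecutive levels, each of multiplicity two. Let $\lambda$ be the new eigenvalue between them, and put $\alpha_\pm=(n_\pm-\lambda)^{-1}$. Then $|\alpha_\pm|\gg R^2$. Since $\lambda=n+O(R^{-2})$, the second bound in (14) also holds with $\lambda$ in place of $n$.

In the series for $F(\lambda)$, the subtracted terms with $\|\xi\|\le C_1R$ sum to $O(R)$. Each full summand with $\|\xi\|>C_1R$ is $O(R^2\|\xi\|^{-4})$, so these also sum to $O(R)$. The equation $F(\lambda)=\tau$ thus gives
$$\alpha_++\alpha_-=O(R^{5/4}).$$
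The Fourier coefficients of $G_\lambda$ at frequencies other than $\pm w\pm v$ have $\ell^2$-norm $O(R^{5/4})$. Hence
$$G_\lambda=2\alpha_+\big(\cos\langle w+v,x\rangle-\cos\langle w-v,x\rangle\big)+O_{L^2}(R^{5/4}).$$
After normalizing,
$$g_\lambda=\pm2\sin\langle w,x\rangle\sin\langle v,x\rangle+O_{L^2}(R^{-3/4}).$$
As $w\to\infty$, the function $2\sin^2\langle w,x\rangle$ tends weakly to $1$. Therefore $\mu_\lambda\to2\sin^2\langle v,x\rangle\,dm$ along this subsequence. ∎
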